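\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\def\NCS{N_{\rm CS}}
\def\tr{{\rm tr}\,}
\def\Var{{\rm Var}}
\def\G{{\cal G}}
\def\En{{\cal E}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Why Does the Sphaleron Rate Survive at Large $N$?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dependence of the SU($N$) sphaleron rate on $N$ was conjectured from a
model of magnetic screening, and has been tested numerically up to $N=8$.
I derive bounds for every $N$ in a lattice regularization of B\"odeker's
effective theory. The rate is exactly the infimum of an equilibrium
expectation value. This gives an upper bound with the conjectured $N$
dependence. The fractional topological charge of a twisted box gives a lower
bound in terms of three measures of screening. If screening holds uniformly
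in $N$, in a sense which I state precisely but do not prove, the conjectured
scaling follows at fixed lattice spacing, up to factors independent of $N$
and of the volume.
\end{abstract}

\section{Introduction}

At fixed 't~Hooft coupling, a sphaleron of given size costs an energy
proportional to the number of colors $N$. So why does topology change not
simply stop as $N\to\infty$? The short form of my answer is
$$
\mbox{\large Center symmetry.}
$$
Before making an inequality out of this, let me recall what the rate is and
what is known about it.

The anomaly ties baryon number in the electroweak theory, and axial charge
in QCD, to the Chern-Simons number $\NCS$ of the gauge field \cite{tHooft}.
In a hot plasma these charges relax at a speed set by the sphaleron rate,
\begin{equation}
\Gamma=\lim_{t\to\infty}\frac{\la(\NCS(t)-\NCS(0))^2\ra}{Vt}\,,
\label{def}
\end{equation}
taken in a large volume $V$. The fields responsible have wave number of
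order $\lambda\equiv Ng^2T$ and are overdamped \cite{ASY}. B\"odeker showed
that they obey a Langevin equation, in which shorter scales enter only
through a conductivity $\sigma$ \cite{Bodeker}. The conductivity can be
calculated analytically \cite{AY,BK}, but the Langevin problem is
nonperturbative.

Moore \cite{Moore} modeled it by cutting space into independent cells the
size of the magnetic screening length $l$, and letting the softest modes of
each cell diffuse freely. He found
\begin{equation}
\Gamma\approx\frac{(N^2-1)\,g^4T^2}{16\pi^4\,\sigma\,l^3}\,.
\label{model}
\end{equation}
With $l\propto1/\lambda$ this is the conjecture that $\kappa_N$, defined by
\begin{equation}
\Gamma=\kappa_N\,\frac{4\pi}{3\sigma}\left(1-\frac1{N^2}\right)
\left(\frac{\lambda}{4\pi}\right)^{5},
\label{kappa}
\end{equation}
does not depend on $N$, apart from $1/N^2$ corrections. His estimate was
$0.24$. Moore and Tassler \cite{MT} simulated $N=2,3,5,8$ at a fixed value
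of $\lambda a$, with $a$ the lattice spacing, and arrived at
$0.21\pm0.01$. More recent work has extended the calculation of $\Gamma$ in
SU(3) to stronger coupling \cite{Euclid}. To my knowledge the $N$ dependence
still rests on the model and those four data points. Planar counting does
not settle it, because $\Gamma$ vanishes to all orders of perturbation
theory.

The main result of this paper is the pair of bounds
\begin{equation}
\frac{c}{\sigma\,l^5\,\ln^3(Kl/a)}\;\le\;\Gamma\;\le\;
\frac{C_0\,\lambda}{\sigma a^4}\,,
\label{main}
\end{equation}
for all $N\ge2$, $\lambda a\le1$ and all large volumes, with $c,C_0>0$
absolute constants. The upper bound is unconditional. The lower bound comes
from an unconditional inequality, Theorem~\ref{thm2}, together with a
screening hypothesis which defines $l$ and $K$. That hypothesis is a strong
form of the mass gap and confinement of three dimensional Yang-Mills theory.
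It makes no mention of topology, and I do not prove it. If $\lambda l$ and
$K$ are independent of $N$, then at fixed $\lambda a$ Eq.~(\ref{main})
confines every $\kappa_N$ between the same two positive numbers.

Several tools are borrowed. The variational formula for a diffusion constant
is standard in probability \cite{KV}. Fractional charge on a twisted torus
is due to 't~Hooft and van Baal \cite{twist}. It is now understood as a mixed
anomaly \cite{GKKS,CPW}, and has been realized on the lattice \cite{Abe} by
extending L\"uscher's construction \cite{Luscher}. A link between fractional
charge, confinement and the large $N$ topological susceptibility has been
proposed within a model of the four dimensional vacuum \cite{GA}. My trial
function argument follows the pattern of Lieb, Schultz and Mattis
\cite{LSM}, and I use Chebyshev polynomials as in \cite{GH}. What I believe
to be new is the resulting lower bound on $\Gamma$, and its uniformity in
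$N$ and in the volume.

\section{B\"odeker's effective theory on the lattice}

In temporal gauge the effective theory reads
\begin{equation}
\sigma\,\partial_tA_i^a=-\frac{\delta H}{\delta A_i^a}+\zeta_i^a\,,\qquad
H=\frac12\int d^3x\,B_i^aB_i^a\,,
\label{Bod}
\end{equation}
where $\zeta$ is Gaussian white noise of strength $2\sigma T$. I need a
regularization in which $\NCS$ is exactly topological and every constant is
under control as $N$ grows. Below, $\|\cdot\|$ is the operator norm and
$\|X\|_2^2=\tr X^\dagger X$. The letter $C$ and the symbol $O(\epsilon)$
involve only constants independent of $N$, the coupling and the volume.

Take a periodic lattice of $L^3$ sites, with $L\ge4$ even, and links
$U_e\in{\rm SU}(N)$. Positions are given in lattice units. The box is called
\emph{twisted} if the $12$-plaquettes in one column along the third axis are
multiplied by $z=e^{2\pi i/N}$. The twist can be moved out of any cube
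which does not wrap the box, by multiplying links by powers of $z$. The
center transformation $Z$ multiplies the $3$-links in one layer by $z$.

Fix a small absolute constant $\epsilon$. A field is \emph{admissible} if
every plaquette, including its twist factor, equals $e^{i\Theta_p}$ with
$\Theta_p$ Hermitian, traceless and $\|\Theta_p\|<\epsilon$. (At large $N$
tracelessness is a real condition, since $z$ is itself close to 1.)
Admissible fields have weight $e^{-S}$ relative to Haar measure, where
\begin{equation}
S=b\sum_p\tr h(\Theta_p)\,,\qquad b=\frac{2}{g^2aT}=\frac{2N}{\lambda a}\,.
\end{equation}
Here $h(\theta)$ is $1-\cos\theta$ plus a smooth, even, convex barrier. The
barrier vanishes for $|\theta|\le\epsilon/2$ and behaves as
$1/(\epsilon-|\theta|)$ near $|\theta|=\epsilon$. Thus $S$ is the Wilson
action except on rough fields. Averages in this measure are written
$\la\cdot\ra$.

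Give the tangent to $U_e\to e^{isX}U_e$ the length $\|X\|_2$. With
$U_e=\exp(igaA^aT^a)$ and $\tr T^aT^b=\delta^{ab}/2$, Eq.~(\ref{Bod})
becomes the reversible diffusion generated by
\begin{equation}
{\cal L}=D_0\,(\nabla^2-\nabla S\cdot\nabla)\,,\qquad
D_0=\frac1{\sigma a^2b}\,.
\end{equation}
The barrier keeps the field admissible and removes all boundary terms from
integrations by parts.

I will use one elementary fact several times. For a bounded number of
unitary matrices within $O(\epsilon)$ of the identity, $\tr\log$ of the
product is the sum of the $\tr\log$'s. This holds because the
Baker-Campbell-Hausdorff series converges in operator norm and commutators
are traceless.

\begin{lemma}\label{lem1}
Fix all links of an admissible field except $e$. The allowed values of $U_e$
form a geodesically convex set. The conditional variance of a smooth
function $f$ on this set is at most $1/(2b)$ times the conditional mean of
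$|\nabla_ef|^2$.
\end{lemma}

\begin{proof}
With a suitable base point and orientation, each plaquette containing $e$
varies along a geodesic as $e^{i\Theta(s)}=e^{isX}e^{i\Theta}$. Second order
perturbation theory in the eigenbasis of $\Theta$ gives, for any smooth $q$,
\begin{equation}
\frac{d^2}{ds^2}\,\tr q(\Theta)=\sum_{j,k}
\frac{q'(\theta_j)-q'(\theta_k)}{2\tan\frac12(\theta_j-\theta_k)}\,
|X_{jk}|^2\,.
\label{hess}
\end{equation}
The fraction means $q''(\theta_j)$ when $\theta_j=\theta_k$. For convex $q$
the right side is nonnegative as long as all $|\theta_j|<\pi/2$.

Two allowed values of $U_e$ differ by $e^{iX}$, with $X$ traceless and
$\|X\|=O(\epsilon)$. Along the geodesic between them each $\Theta_p$ stays
$O(\epsilon)$, and stays traceless by continuity. Let $\epsilon'<\epsilon$
bound the eigenvalues at both ends. Take a convex $q\ge0$ which vanishes
exactly on $[-\epsilon',\epsilon']$. Then $\tr q(\Theta_p)$ is convex in $s$
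and zero at both ends, so it is zero throughout. This proves convexity of
the set.

For $q=h$ every fraction in Eq.~(\ref{hess}) is at least
$\cos\epsilon\cdot\epsilon\cot\epsilon\ge1/2$. Four plaquettes contain $e$,
so the Hessian of $S$ in $U_e$ is at least $2b$. On a convex domain with
nonnegative Ricci curvature, a Hessian bound $\nabla\nabla S\ge2b$ implies
the stated variance bound. This is the Bakry-\'Emery form of the Poincar\'e
inequality \cite{BE}.
\end{proof}

Next comes the Chern-Simons number. To keep track of $N$ I interpolate the
lattice field using projectors, as is done for almost flat bundles
\cite{CGM}. I quote two standard facts \cite{twist} (see also Sec.~3.1 of
\cite{CPW}). All SU($N$) bundles on $T^3$ with a given twist are isomorphic.
On $T^4$ with twists $n_{12}$ and $n_{34}$ only, the charge
$\frac1{8\pi^2}\int\tr F\wedge F$ equals $\pm n_{12}n_{34}/N$ modulo 1, the
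sign being a matter of orientation.

\begin{lemma}\label{lem2}
Each admissible field has a gauge covariant interpolation to a continuum
connection, whose Chern-Simons number $\NCS(U)\in{\mathbb R}/{\mathbb Z}$
is smooth and gauge invariant. Write $\omega=\nabla\NCS$.
\begin{enumerate}
\item[(a)] The component $\omega_e$ depends only on the links of the four
unit cubes containing $e$, and $|\omega_e|^2\le CN$.
\item[(b)] In a twisted box, $\NCS(ZU)=\NCS(U)\pm1/N$ modulo 1.
\end{enumerate}
\end{lemma}

\begin{proof}
The construction is local, so I first remove the twist. For vertices $x,y$
of a common unit cube, let $U_{xy}=U_{yx}^\dagger$ be the transporter along
a shortest path, chosen by a translation invariant rule. For three such
vertices, $U_{xy}U_{yy'}U_{y'x}$ is a product of boundedly many conjugated
plaquettes. Its logarithm is therefore traceless and $O(\epsilon)$.

Choose smooth real functions $\chi_x(r)=\chi(r-x)$, supported in the charts
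$|r-x|_\infty<1$, with $\sum_x\chi_x^2=1$. The sites whose charts contain a
given point $r$ are vertices of one unit cube. In chart $x$, let
$v_x(r):{\mathbb C}^N\to\bigoplus_y{\mathbb C}^N$ be the isometry with
components $\chi_y(r)U_{yx}$. On overlaps, $v_yU_{yx}=v_x+O(\epsilon)$.
Hence
$$
Q(r)=\sum_y\chi_y^2\,v_yv_y^\dagger
$$
is within $O(\epsilon)$ of the rank $N$ projector $v_xv_x^\dagger$. Let
$P(r)$ be its spectral projector onto eigenvalues above $1/2$, and set
$$
W_x=Pv_x\,(v_x^\dagger Pv_x)^{-1/2}\,,\qquad
\Omega_{xy}=W_x^\dagger W_y=U_{xy}+O(\epsilon)\,.
$$
The $W_x$ are orthonormal frames of the range of $P$. So the $\Omega_{xy}$
are unitary and satisfy the cocycle condition exactly.

Put $\alpha_{xy}=\tr\log(U_{yx}\Omega_{xy})$. Taking $\tr\log$ of the
cocycle condition gives $\alpha_{xy}+\alpha_{yy'}+\alpha_{y'x}=0$. Therefore
$\Omega_{xy}e^{-\alpha_{xy}/N}$ is an SU($N$) cocycle. The traceless parts
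of $W_x^\dagger dW_x$ form a connection with these transition functions.
Its curvature $F$ is the traceless part of
$W_x^\dagger\,dP\wedge dP\,W_x$, up to the conventional factor of $i$.

A lattice gauge transformation acts by a constant rotation in each chart. If
it is center valued, it leaves the connection forms alone and multiplies the
transition functions by center elements. It follows that a twisted lattice
yields a continuum bundle with the same twist. Define $\NCS(U)$ as the charge
on $T^3\times[0,1]$ of any interpolation from a fixed reference connection.
By the quoted facts, with $n_{34}=0$, this is well defined modulo 1.

The transformation $Z$ only multiplies the transition functions across one
layer by $z^{\pm1}$. An interpolation between the connections of $U$ and
$ZU$ therefore closes up to a bundle on $T^4$ with $n_{12}=1$ and
$n_{34}=\pm1$. This gives (b).

For a path $U(s)$, the same formulas with $d$ including $\partial_s$ give a
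connection on $T^3\times[0,1]$. Thus a variation $X$ of the link $e$ changes
$\NCS$ by
$$
\omega_e(X)=\pm\frac1{4\pi^2}\int_{T^3}\tr F\wedge F'\,,
$$
where $F'$ is the traceless part of $W_x^\dagger[\partial_sP,dP]W_x$, with
the same convention. Inside a unit cube, $P$ depends only on the links of
that cube. This proves the locality claim. Differentiating the contour
integral of the resolvent of $Q$ gives $\|dP\|\le C$ and
$\|\partial_sP\|_2\le C\|X\|_2$. Hence $\|F\|_2\le C\sqrt N$ and
$\|F'\|_2\le C\|X\|_2$, and the Schwarz inequality completes (a).
\end{proof}

From now on $\Gamma$ is given by Eq.~(\ref{def}), with this $\NCS$ followed
continuously along the stationary evolution. I write $R=\sigma a^5\Gamma$
for the rate in lattice units.

\section{Bounds on the nonperturbative behavior}

\paragraph{An exact formula.}
Most fluctuations of $\NCS$ are soon undone and do not contribute to its
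diffusion. The model of \cite{Moore} discards them by hand. The exact way to
discard them is to subtract a single valued function of the field.

\begin{theorem}\label{thm1}
In any box, twisted or not,
\begin{equation}
R=\frac{2}{bL^3}\,\inf_f\,\la|\omega-\nabla f|^2\ra\,,
\label{var}
\end{equation}
where $f$ runs over smooth real functions of the links. In particular,
\begin{equation}
R\le R_0\equiv\frac{2}{bL^3}\la|\omega|^2\ra\le C_0\,\lambda a\,.
\label{upper}
\end{equation}
\end{theorem}

\begin{proof}
I follow \cite{KV}. The drift
$j=D_0(\nabla\cdot\omega-\nabla S\cdot\omega)$ is single valued and square
integrable. It\^o's formula gives $\Delta\NCS={\cal M}_t+\int_0^tj\,dt'$,
with ${\cal M}_t$ a martingale of variance $2D_0t\la|\omega|^2\ra$. Time
reversal flips $\Delta\NCS$ and preserves $\int j\,dt'$, so these two are
uncorrelated. Hence
$$
\la(\Delta\NCS)^2\ra=2D_0t\,\la|\omega|^2\ra
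-\Big\la\Big(\int_0^tj\,dt'\Big)^2\Big\ra\,.
$$
By the spectral theorem, the last average divided by $t$ increases to
$$
2\la j\,(-{\cal L})^{-1}j\ra
=2\sup_f\Big(2\la jf\ra-D_0\la|\nabla f|^2\ra\Big)\,.
$$
Insert $\la jf\ra=-D_0\la\omega\cdot\nabla f\ra$, complete the square, and
divide by $V=L^3a^3$. This gives Eq.~(\ref{var}). Taking $f=0$ and using
Lemma~\ref{lem2}(a) gives $R_0\le6CN/b=3C\lambda a$.
\end{proof}

This is the upper bound in Eq.~(\ref{main}). The theorem also shows that
$\Gamma$ is unchanged if $\NCS$ is redefined by adding a smooth single valued
function.

The model finds its place here too, by a formal calculation which I will not
use later. Choose $f$ so that $\NCS-f$ is the Chern-Simons number after
gradient flow to time $\tau$, the smoothing used in \cite{broken}. At lowest
order in the continuum, its functional derivative is
$(g^2/8\pi^2)e^{2\tau\nabla^2}B$. The resulting trial value of $\Gamma$ is
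$$
\frac{2T}{\sigma}\Big(\frac{g^2}{8\pi^2}\Big)^2\,2(N^2-1)T
\int\frac{d^3k}{(2\pi)^3}\,e^{-4\tau k^2}\,.
$$
This is Eq.~(\ref{model}) with $l=\sqrt{16\pi\tau}$. So the model is the free
field approximation to an \emph{upper} bound. It leaves open whether a better
$f$ could make the rate exponentially small in $N$.

\paragraph{What the twist does.}
In a twisted box there is an obstruction to such an $f$. By convexity we may
average $f$ in Eq.~(\ref{var}) over gauge and center transformations. Then
\begin{equation}
\Psi=\exp2\pi i(\NCS-f)
\label{Psi}
\end{equation}
has modulus one and, by Lemma~\ref{lem2}(b), carries the center charge of a
Polyakov loop or its conjugate. Let $r_1$ be the bottom of the spectrum of
$-{\cal L}$ on gauge invariant functions with this charge. Using $\Psi$ as a
trial function gives $r_1\le4\pi^2D_0\la|\omega-\nabla f|^2\ra$. Therefore
\begin{equation}
\Gamma\ge\frac{r_1}{2\pi^2V}\qquad\mbox{(twisted box, any $N$).}
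\label{box}
\end{equation}
Although $Z$ shifts $\NCS$ by only $1/N$, no power of $N$ appears.

Eq.~(\ref{box}) concerns the wrong boundary conditions, and it becomes empty
as $V\to\infty$. To repair both defects I will find a nearly optimal $f$ in a
large box which is a sum of local terms. I will then transplant those terms
into a twisted box of moderate size.

\paragraph{Three measures of screening.}
Sort the links into twelve classes, by their direction and the parities of
their two transverse coordinates. No unit cube contains two links of one
class. Given all other links, the links of a class are therefore independent.
Let $\Pi_k$ be the conditional average over class $k$, and set
\begin{equation}
\G=\frac1{12}\sum_{k=1}^{12}(1-\Pi_k)\,,\qquad0\le\G\le1\,.
\end{equation}
This operator is determined by the equilibrium measure alone. One may think
of $1-\G$ as a heat bath update of a randomly chosen class.

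Now consider a large box of side $M$, twisted or not, and a twisted box of
side $L\le M$, at the same $N$ and $b$. Define:
\begin{itemize}
\item $\mu_0$, the bottom of the spectrum of $\G$ in the large box, on
gauge and center invariant functions of mean zero;
\item $\mu_1$, the infimum of $\la\bar\Psi\,\G\Psi\ra$ in the twisted box of
side $L$, over gauge invariant $\Psi$ with $|\Psi|=1$ and
$\Psi(ZU)=z^{\pm1}\Psi(U)$;
\item $\delta$, the supremum of $|\la\Phi\ra_L-\la\Phi\ra_M|$ over functions
$0\le\Phi\le1$ of the links in a cube of side $L/2$, with the twist moved out
of the cube.
\end{itemize}
Charged functions have mean zero. So $\mu_0$ and $\mu_1$ are each at least
the gap of $\G$ on gauge invariant functions in the corresponding box. The
number $\delta$ says how well an observer inside the cube can detect the
boundary conditions.

\begin{theorem}\label{thm2}
Let $L\ge24$ be a multiple of 12, and let $M\ge L$ be even. For every
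$N\ge2$ and every coupling at which $\mu_0>0$, the rate in the large box obeys
\begin{equation}
R\;\ge\;\frac{3\,(\mu_1-216\,\delta)}{2\pi^2L^3}
\;-\;4R_0\,e^{-(L-12)\sqrt{\mu_0}/3}\,.
\label{lower}
\end{equation}
\end{theorem}

\begin{proof}
For a set $J$ of links within one class, let $\Var_J$ denote the variance
under resampling of $J$, averaged over all the other links. Write $\Var_k$
when $J$ is the whole of class $k$. Because the links of a class are
conditionally independent, the Efron-Stein inequality \cite{ES} gives
$\Var_{J\cup J'}\le\Var_J+\Var_{J'}$.

\medskip\noindent\emph{Step 1: replace gradients by resampling.}
Given the other links, class $k$ ranges over a product of convex sets, by
Lemma~\ref{lem1}. On this product $\NCS$ has a real branch, unique up to a
constant. By Lemma~\ref{lem2}(a) the branch is a sum of one link terms, so
$$
(1-\Pi_k)\NCS=\sum_{e\in k}u_e\,.
$$
Here $u_e$ is the primitive of $\omega_e$ in the variable $U_e$ with
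conditional mean zero. It is single valued and invariant under gauge and
center transformations. It depends only on the four cubes containing $e$.

In the large box put $w=\frac1{12}\sum_eu_e$, summed over all links, and
\begin{equation}
\En(f)\equiv\frac1{12}\sum_k\Var_k(\NCS-f)
=\En(0)-2\la wf\ra+\la f\,\G f\ra\,.
\end{equation}
The Efron-Stein inequality and Lemma~\ref{lem1} give
$\En(f)\le\la|\omega-\nabla f|^2\ra/(24b)$ for smooth $f$. By
Theorem~\ref{thm1},
\begin{equation}
\inf_f\En(f)\le\frac{M^3R}{48}\,,\qquad\En(0)\le\frac{M^3R_0}{48}\,.
\label{compare}
\end{equation}
The function $w$ lies in the subspace which defines $\mu_0$, and $\G$
preserves that subspace. Hence $\inf\En=\En(0)-\la w\,\G^{-1}w\ra$. Since
$\En\ge0$, we also have $\la w\,\G^{-1}w\ra\le\En(0)$.

\medskip\noindent\emph{Step 2: find a local function near the minimum.}
Let $n=L/12-1$ and $\ell=L/6=2n+2$. With $T_n$ the Chebyshev polynomial,
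define
$$
\rho(y)=T_n\Big(\frac{1+\mu_0-2y}{1-\mu_0}\Big)\Big/
T_n\Big(\frac{1+\mu_0}{1-\mu_0}\Big)\,,
$$
understood as a limit if $\mu_0=1$. Then $\rho(0)=1$, and on $[\mu_0,1]$
$$
|\rho|\le2\Big(\frac{1-\sqrt{\mu_0}}{1+\sqrt{\mu_0}}\Big)^n
\le2e^{-2n\sqrt{\mu_0}}\,.
$$
Thus $p(y)=(1-\rho(y))/y$ is a polynomial of degree $n-1$. Choose
$$
f=p(\G)\,w=\sum_ef_e\,,\qquad f_e=\tfrac1{12}\,p(\G)\,u_e\,.
$$
For this choice $\En(f)-\inf\En=\la w\,\rho(\G)^2\G^{-1}w\ra$. Together with
Eq.~(\ref{compare}) this gives
\begin{equation}
\En(f)\le\frac{M^3}{48}\Big(R+4R_0\,e^{-4n\sqrt{\mu_0}}\Big)\,.
\label{near}
\end{equation}

Each application of $\G$ enlarges the region on which a function depends by
at most one lattice spacing on each side. So $f_e$ depends only on the links
in $e+[-n,n]^3$, a region with at most $\ell$ sites in each direction. It is
gauge and center invariant, and it is built from local conditional averages.
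With $p$ held fixed, it is therefore the same function of those links in both
boxes.

\medskip\noindent\emph{Step 3: transplant it.}
Put $\phi=\NCS-\sum_ef_e$ in each box. In the twisted box of side $L$, the
function $\Psi=e^{2\pi i\phi}$ is allowed in the definition of $\mu_1$, by
Lemma~\ref{lem2}(b). Cut this box into $6^3=216$ blocks of $\ell^3$ sites.
Let $J(k,\beta)$ be the links of class $k$ based in block $\beta$. Then
\begin{equation}
\mu_1\le\frac1{12}\sum_k\Var_k\Psi
\le\frac1{12}\sum_{k,\beta}\Var_{J(k,\beta)}\Psi\,.
\label{blocks}
\end{equation}

For one such set $J$ we have $\Var_J\Psi=\la\Phi_J\ra_L$. Here $\Phi_J$ is
the conditional mean of $1-\cos2\pi(\phi'-\phi'')$, where $\phi'$ and
$\phi''$ refer to two independent resamplings of $J$. Being the conditional
variance of a phase, $\Phi_J$ lies between 0 and 1.

Only terms which involve a link of $J$ survive in $\phi'-\phi''$. Hence
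$\Phi_J$ depends only on a cube of side $3\ell=L/2$, and it is the same
function in both boxes. The definition of $\delta$ and the inequality
$1-\cos x\le x^2/2$ now give
\begin{equation}
\la\Phi_J\ra_L\le\delta+\la\Phi_J\ra_M\le\delta+4\pi^2\,\Var_J\phi\,,
\label{move}
\end{equation}
where the last variance is taken in the large box. Since $\Phi_J\le1$, no
pointwise bound on $f_e$ is needed. This is what keeps $N$ out of the error
term.

\medskip\noindent\emph{Step 4: count.}
In the large box, fix the links outside class $k$. Expand
$\phi=\sum_I\phi_I$ in the orthogonal Hoeffding decomposition \cite{ES},
where $I$ runs over subsets of the class. The term $\phi_I$ depends on the
class only through the links in $I$, and averages to zero over each of them.
Then
$$
\Var_J\phi=\sum_{I\cap J\ne\emptyset}\la\phi_I^2\ra\,,\qquad
\Var_k\phi=\sum_{I\ne\emptyset}\la\phi_I^2\ra\,.
$$
By Step 2, $\phi_I$ vanishes unless $I$ spans at most $\ell$ sites in each
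direction. Such a set meets at most $\ell^3$ of the $(M/2)^3$ translates of
$J$ by even lattice vectors. All these translates have the same variance.
(If the large box is twisted, combine the translation with the change of
variables which moves the twist back.) Summing over the translates gives
\begin{equation}
\Var_J\phi\le8\,(\ell/M)^3\,\Var_k\phi\,.
\label{count}
\end{equation}

Combine Eqs.~(\ref{blocks})--(\ref{count}), use $216\,\ell^3=L^3$, and then
apply Eq.~(\ref{near}):
$$
\mu_1\le216\,\delta+32\pi^2\frac{L^3}{M^3}\,\En(f)
\le216\,\delta+\frac{2\pi^2}{3}L^3
\Big(R+4R_0\,e^{-4n\sqrt{\mu_0}}\Big)\,.
$$
Since $4n=(L-12)/3$, this is Eq.~(\ref{lower}).
\end{proof}

\paragraph{The dependence on $N$.}
So far I have assumed no quantitative information about the infrared. Here
is the assumption.

\medskip\noindent\textbf{Screening hypothesis.}
\emph{There are numbers $\xi\ge2$ and $K\ge1$ such that, for all $L$ and $M$
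as in Theorem~\ref{thm2} with $L\ge\xi$,}
\begin{equation}
\mu_0\ge\xi^{-2}\,,\qquad\mu_1\ge\xi^{-2}\,,\qquad
\delta\le Ke^{-L/\xi}\,.
\label{hyp}
\end{equation}

The screening length is then $l=\xi a$. The last condition says that fields
do not sense the size of the box, or a 't~Hooft flux, from many screening
lengths away. The first two say that local updates equilibrate the system in
the time needed to diffuse across one screening length. They exclude
bottlenecks in field space, and so they ask for more than exponential decay
of correlators.

This is the expected behavior of a confining theory with a mass gap. The
measured glueball masses and the square root of the string tension scale
with $\lambda$, with small $1/N^2$ corrections \cite{Teper}. That supports
taking $\xi$ and $K$ independent of $N$ at fixed $\lambda a$, although it is
not a measurement of the quantities in Eq.~(\ref{hyp}). Gaps which are
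uniform in $N$ have been proved at strong lattice coupling \cite{SZZ}, but
that regime does not cover admissible fields.

\begin{corollary}
Suppose $\lambda a\le1$ and the screening hypothesis holds. There are
absolute constants $c,A>0$ such that, for every even
$M\ge2A\,\xi\ln(K\xi)$,
\begin{equation}
\frac{c}{\xi^5\ln^3(K\xi)}\le R\le C_0\,\lambda a\,.
\label{final}
\end{equation}
If $\xi$ and $K$ are independent of $N$ at a given $\lambda a$, then
$\kappa_N$ is bounded above and below by positive numbers independent of $N$
and $M$.
\end{corollary}

\begin{proof}
The upper bound is Eq.~(\ref{upper}). For the lower bound, let $L$ be the
least multiple of 12 not below $A\xi\ln(K\xi)$. Recall that $K\xi\ge2$. For
$A$ large enough, independently of $K$ and $\xi$, we have
$\max(24,\xi)\le L\le2A\xi\ln(K\xi)$ and
$$
216\,\delta\le216K(K\xi)^{-A}\le\frac1{2\xi^2}\,.
$$
The first term in Eq.~(\ref{lower}) is then at least
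$3/[32\pi^2A^3\xi^5\ln^3(K\xi)]$. The term subtracted from it is at most
$4e^2C_0(K\xi)^{-A/3}$. Now $\xi^5\ln^3(K\xi)\le(K\xi)^8$, and
$A^3\,2^{8-A/3}\to0$ as $A$ grows. So for a large enough absolute $A$ the
second term is at most half of the first. This proves Eq.~(\ref{final}).

The last statement follows from Eq.~(\ref{kappa}), because
$\sigma\Gamma/\lambda^5=R/(\lambda a)^5$ and $3/4\le1-N^{-2}\le1$.
\end{proof}

Restoring units turns Eq.~(\ref{final}) into Eq.~(\ref{main}). Suppose in
addition that, as $a\to0$, $\lambda l$ stays bounded and $K$ grows at most as
a power of $l/a$. The lower bound is then of order $(Ng^2T)^5/\sigma$,
divided by $\ln^3(1/\lambda a)$. Up to that logarithm it has the full
parametric form of Eq.~(\ref{kappa}), including the fifth power of the
coupling.

\section{Conclusion}

In the regularized effective theory, the sphaleron rate is the least mean
square gradient which $\NCS$ can have after a single valued function is
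subtracted from it. The cell model of \cite{Moore} corresponds to one such
subtraction, evaluated with free fields. Center symmetry limits how well any
subtraction can do. If $\Gamma$ were too small, the phase in
Eq.~(\ref{Psi}) would be a nearly frozen order parameter for the center in a
twisted box, and the screening hypothesis forbids that.

This also corrects the physical picture in one respect. A screening length
alone does not make $\NCS$ diffuse quickly. A fundamental Higgs condensate
screens magnetic fields, yet it leaves the rate exponentially small. That
theory has no center symmetry, so the lower bound does not apply to it.

Three things remain undone. The screening hypothesis is unproved, so the
lower half of the scaling law is conditional. The bounds are not uniform as
$a\to0$: the lower one loses a power of a logarithm and the upper one a power
of $\lambda a$. Finally, the constants are far from sharp. I have not
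improved on the measured $0.21\pm0.01$, nor shown that $\kappa_N$ converges.

Two of the unconditional statements could be used directly in simulations.
Eq.~(\ref{var}) gives upper bounds on $\Gamma$ from equilibrium
configurations alone, and they approach $\Gamma$ as the trial function is
improved. Eq.~(\ref{box}) relates the rate in a twisted box to the slowest
relaxation in the Polyakov loop channel, with no adjustable constant.

\end{document}
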